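\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Diagonal antiphase stripes in the one-band electron--phonon
model of nickel perovskites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holes of $\rm La_{2-x}Sr_xNiO_4$ order into diagonal lines that act as
antiphase boundaries of the antiferromagnet. We prove that the Holstein
$t$--$J$ model proposed for these compounds by Loos and Fehske produces this
structure when the hopping is weak and the spins have a strong easy axis. In
an explicit range of electron--phonon couplings, virtual hopping binds the
holes into filled diagonal antiphase walls at dopings up to $1/3$, although
the exchange is unfrustrated and all interactions have nearest-neighbour
range. Near $x=1/3$ every ground state has long-range charge and spin order at
the observed wave vectors. A weak additional repulsion extends this order to
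$x\approx1/p$ for every $p\ge4$. The phonons are fully quantum, and no gap is
assumed for the hole spins.
\end{abstract}
\maketitle

Holes doped into a transition metal oxide often collect in stripes. The
layered nickelates $\rm La_{2-x}Sr_xNiO_4$ are the clearest example. Their
holes occupy diagonal lines of the $\rm NiO_2$ plane, with about one hole per
Ni site of a line, and the staggered magnetization changes sign across each
line. The charge and spin peaks lie close to $2\pi x(1,1)$ and
$\pi(1\pm x)(1,1)$, and the order is most stable at $x=1/3$~\cite{exp}.

Loos and Fehske~\cite{LF} derived a one-band Hamiltonian for these planes, in
which composite spin-$1/2$ holes move through a spin-$1$ background and couple
to the oxygen breathing modes. They argued that it should account for the
stripes, but did not determine its ground state. Stripes are found in
Hartree--Fock and numerical studies of models for the nickelates~\cite{Ni} and
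the cuprates~\cite{Cu}, and the idea that hole motion favours an antiphase
wall is familiar from the $t$--$J$ and $t$--$J_z$ models~\cite{tJz}. These
results are approximate or refer to finite systems. The proofs of stripe order
known to us concern the charges of Falicov--Kimball models~\cite{FK} or
classical spins with competing long-range forces~\cite{GS}. They do not
involve mobile holes in an antiferromagnet.

In this paper we prove that the Loos--Fehske model, with an easy axis, forms
filled diagonal antiphase walls (Theorem~1) and that these order at long range
(Theorem~2). We first find the arrangement preferred by virtual hopping. We
then control all higher orders, uniformly in the volume, by a local unitary
transformation of the kind used in Ref.~\cite{DFFR}. Quantum Pirogov--Sinai
theory~\cite{DFFR,QPS} does not apply directly to the result, because the hole
spins stay degenerate and may be gapless. We replace it by a variational
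Peierls argument. For other quantum Peierls arguments, including one for
gapless magnets, see Ref.~\cite{QP}.

Each site of an $L\times L$ torus is in a high-spin state $|m\rangle$,
$m=0,\pm1$, or holds a hole in a low-spin state $|\pm\rangle$. Let $n_i$ be
the hole number, $N=\sum_in_i$ and $x=N/L^2$. The spin-$1$ operator $\vec S_i$
vanishes on hole sites, $\vec s_i$ is the hole spin, and $Z_i$ projects on
$|0\rangle$. The fermion operators of Ref.~\cite{LF} that remove a hole act as
\begin{equation}
C_{i,\pm}|\pm\rangle=|0\rangle/\sqrt2,\qquad
C_{i,\pm}|\mp\rangle=|{\mp1}\rangle .
\label{C}
\end{equation}
With one oxygen mode $b_e$ on every oriented bond $e=\langle ij\rangle$, the
Hamiltonian is
\begin{align}
H=\sum_{e}\Big[\,&t\sum_{\tau=\pm}
(C^\dagger_{i,\tau}C_{j,\tau}+{\rm H.c.})
+\omega b_e^\dagger b_e-g(b_e+b_e^\dagger)(n_i-n_j)+Vn_in_j\nonumber\\
&+JS_i^zS_j^z+J_\perp(S_i^xS_j^x+S_i^yS_j^y)\nonumber\\
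&+J'(\vec S_i\cdot\vec s_j+\vec s_i\cdot\vec S_j)
+J''\vec s_i\cdot\vec s_j\Big]+D\sum_iZ_i .
\label{H}
\end{align}
Compared with Ref.~\cite{LF}, we take the exchange constants independent of
the displacements and allow $J_\perp\ne J$, a single-ion anisotropy $D>0$ and a
Coulomb term $V\ge0$. We put $J=1$, fix $\omega,g,V,D$, and assume
\begin{equation}
0<t\le\delta,\qquad |J_\perp|\le\delta t\sqrt D,\qquad
|J'|,|J''|\le\delta t^2
\label{small}
\end{equation}
with a small $\delta$. Constants $C$ do not depend on $t$, $\delta$ or $L$.
Isotropic exchange, $J_\perp=J$, is treated at the end.

The Lang--Firsov shift $b_e\to b_e+(g/\omega)(n_i-n_j)$ leaves all charge and
spin observables unchanged. It attaches unitary displacement operators to the
hopping term $T_e$ of each bond. With $E_p=g^2/\omega$, the terms other than
$T_e$, $J_\perp$, $J'$ and $J''$ become $H_0+4(1-E_p)N-2L^2$, where
\begin{equation}
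H_0=\sum_{e}\big[(1-n_i)(1-n_j)(1+S_i^zS_j^z)+Un_in_j
+\omega b_e^\dagger b_e\big]+D\sum_iZ_i
\label{H0}
\end{equation}
and $U=2E_p+V-1$. We require $U>0$, so that the repulsion outweighs the
exchange bond saved by two adjacent holes.

Call a configuration \emph{admissible} if $H_0=0$. It then has no phonons, no
state $|0\rangle$, no adjacent holes and no parallel adjacent $S=1$ spins. The
hole positions are otherwise free. Admissible configurations obey a
\emph{corner rule}: if two neighbours of a hole that lie at a right angle have
opposite spins, the corner between them holds a hole. Indeed, no spin could be
antiparallel to both.

Let a hole in an admissible configuration hop from $i$ to $j$. Denote by $a_j$
the number of other holes adjacent to $j$, and by $f_j$ the number of other
neighbours of $i$ with the same spin as $j$. By (\ref{C}) the hole arrives with
its spin along the former spin of $j$. If it started with this orientation, the
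amplitude is $t$, the spin of $j$ is transferred to $i$, and the charge and spin
part of $H_0$ rises by $\Delta=Ua_j+2f_j$. Otherwise the amplitude is
$t/\sqrt2$, site $i$ is left in $|0\rangle$, and $\Delta=Ua_j+D'$ with
$D'=D+3$. By the corner rule $f_j=0$ implies $a_j\ge2$. Hence $\Delta>0$, and
one hop never connects two admissible configurations.

Two hops can do so only by returning to the initial configuration. If the
second hop uses the same bond, this follows from conservation of the total spin
projection on that bond. If it uses another bond, it cannot involve $i$, whose
only adjacent hole is at $j$. The first hop must then be of the parallel kind,
since a state $|0\rangle$ would otherwise remain at $i$. Should the same hole
move on, it meets an antiparallel spin and leaves $|0\rangle$ at $j$. Should
another hole move, it must remove all new contacts and all parallel pairs at
once. This needs $a_j\le1$ and $f_j\le1$, hence $f_j=1$. The parallel neighbour
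cannot be opposite to $j$, for then $a_j\ge2$. So we may take $i=(0,0)$,
$j=(1,0)$, the parallel neighbour at $(0,1)$ and, by the corner rule, a hole at
$(1,-1)$. That hole would have to hop to $(0,1)$, which is impossible.

Second-order perturbation theory is therefore diagonal. A hop changes
$n_i-n_j$ by two on its own bond and by one on six others. The number of
emitted phonons is thus Poisson distributed with mean $\nu=10E_p/\omega$, and
the hole at $i$ gains the energy $t^2G_i$, where
\begin{align}
G_i&=\sum_{j\ \rm parallel}F(Ua_j+2f_j)
+\frac12\sum_{j\ \rm antiparallel}F(Ua_j+D'),\label{G}\\
F(\Delta)&=\sum_{k\ge0}\frac{e^{-\nu}\nu^k}{k!\,(\Delta+k\omega)} .
\end{align}
The function $F$ is strictly decreasing. For each arrangement of the four
neighbouring spins, the least $a_j$ allowed by the corner rule therefore give
the upper bound on $G_i$ listed in Table~\ref{tab}.

We call a hole a \emph{wall hole} if its neighbours have the spins
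$1,1,-1,-1$ in cyclic order and all four $a_j$ equal one. Of the eight sites
two steps away, exactly two opposite corners then hold holes. Such a hole is a
link of a diagonal chain. The spins on the two sides of the chain are opposite,
whereas in a N\'eel state they would be equal. For either orientation of its
own spin a wall hole gains $G_w=2F(U+2)+F(U+D')$. The last row of
Table~\ref{tab} is always smaller. Our hypothesis on the couplings is
\begin{equation}
U>0,\qquad G_w>\text{rows 2 to 5 of Table~\ref{tab}} .
\label{cond}
\end{equation}

This is an open condition, and the breathing mode can fulfil it with $V=0$. Let
$D\to0$. For $\omega\to\infty$ at fixed $E_p$ we have $F\to1/\Delta$, and
(\ref{cond}) holds for $1<U\le2$, that is for $1<E_p\le3/2$. Indeed, rows 2 and
3 equal $2/3$ while $G_w\ge7/10$. The differences between $G_w$ and rows 4 and
5 are
\[
\frac4{(U+2)(U+4)}+\frac1{U+3}-\frac14-\frac1{4U+6}\ge\frac1{60},
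\qquad \frac{(U-1)(6-U)}{6U(U+2)}>0 .
\]
In the opposite limit $\omega\to0$ we have $F\to1/(\Delta+10E_p)$. At $E_p=3/5$
the first five rows are $0.353$, $0.333$, $0.222$, $0.349$ and $0.321$, so
(\ref{cond}) holds there too. At any $\omega$ it also holds for small $g$ and
$2<V<3$.

\medskip\noindent\textbf{Theorem 1.}
\emph{Assume (\ref{small}) and (\ref{cond}) with $\delta$ small enough. Let $L$
be a multiple of a fixed even integer, and let $N=kL$ with $k$ even and
$k\le L/3$. The ground-state energy per site at this hole number is}
\begin{equation}
-2+(4-4E_p-G_wt^2)\,x+O(\delta t^2).
\end{equation}
\emph{In every ground state, the mean number of holes that are not wall holes
is at most $C\delta L^2$. If $J_\perp=0$, both error bounds acquire a factor
$x$, so that the walls form at arbitrarily low doping.}
\medskip

For the proof, let $P_e$ project on the states in which all terms of $H_0$
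within distance three of $e$ vanish. Let $H_e$ be the sum of the terms of $H_0$
whose support meets that of $T_e$, and let $H_e^{-1}$ be zero on its kernel.
Since $\Delta>0$, we have $P_eT_eP_e=0$, and
\begin{equation}
X_e=H_e^{-1}T_eP_e-{\rm H.c.}
\end{equation}
satisfies $\|X_e\|\le Ct$ and $[X_e,H_0]=-T_eP_e-P_eT_e$. Split the bonds into
finitely many periodic classes, within each of which the $X_e$ have disjoint
supports. Let $Y$ be the product of all $e^{X_e}$, taken class by class.
Conjugation by $Y$ conserves $N$, enlarges supports by a bounded amount, and
changes a bounded local observable by $O(t)$ in norm. Since $[X_e,H_0]$ is
bounded, $YH_0Y^\dagger-H_0$ is a sum of bounded local terms, although $H_0$ is
unbounded.

We expand each local term of $YHY^\dagger$ in powers of $t$. Write
$H_0^{\rm loc}$ for the part of $H_0$ in a box of fixed size around the term
and $P$ for the projector on its kernel, so that $1-P\le CH_0^{\rm loc}$. The
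first order is $(1-P_e)T_e(1-P_e)$, which is bounded by $Ct(1-P)$. A
second-order term $B$ contains two hops. If they lie on different bonds, then
$PBP=0$ by the argument above. If they lie on the same bond, then
$B=[X_e,T_e]+\frac12[X_e,[X_e,H_0]]$ and $PBP=-PT_eH_e^{-1}T_eP$. These terms
add up to $-t^2\sum_in_iG_i$. In both cases the Schwarz inequality gives
$\pm(B-PBP)\le Ct^3+Ct(1-P)$. The Taylor remainders and the $J'$, $J''$ terms
have norm $O(\delta t^2)$.

The transverse exchange $T_\perp$ on a bond always has a state $|0\rangle$ in
its initial or final configuration. By (\ref{small}) and the Schwarz
inequality,
\begin{equation}
\pm T_\perp\le2\delta\,(t^2+DZ_i+DZ_j).
\label{perp}
\end{equation}
The commutator $[Z_i,X_e]$ vanishes unless $i\in e$, and then has norm at most
$Ct/D$. Hence $YZ_iY^\dagger\le2Z_i+Ct^2/D^2$, and (\ref{perp}) survives the
conjugation with a larger constant. With $\mu_0=4-4E_p-G_wt^2$ we obtain
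\begin{equation}
Y(H-\mu_0N)Y^\dagger=-2L^2+H_0+t^2\sum_i\zeta_i+\sum v,\qquad
\pm v\le C\delta\,(t^2+H_0^{\rm loc}).
\label{dress}
\end{equation}
There is a bounded number of local remainders $v$ per site. The quantity
$\zeta_i$ equals $n_i(G_w-G_i)$ if the surroundings of $i$ are admissible, and
zero otherwise. By (\ref{cond}), in admissible surroundings it vanishes for a
wall hole and is at least some $\zeta_0>0$ for any other hole.

Take as a trial state for (\ref{dress}) a configuration of $k$ straight
antiphase walls, at least three rows apart. It has $H_0=\zeta_i=0$. Comparison
with the lower bound contained in (\ref{dress}) gives the stated energy, and
shows that a ground state satisfies
$\langle H_0+t^2\sum_i\zeta_i\rangle\le C\delta t^2L^2$. This bounds the number
of holes that are not wall holes, and undoing $Y$ changes that number by at
most $CtL^2$. If $J_\perp=0$, every remainder conserves the number of holes in
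its support and vanishes when that number is zero. The same is true of the
change caused by $Y$. Thus $L^2$ can be replaced by $CN$ in all error terms,
which proves Theorem~1.

We turn to the arrangement of the walls. At $x=1/3$ they are closely packed. At
lower doping their spacing is left open in order $t^2$, and we fix it by a weak
further repulsion, as suggested in Ref.~\cite{LF}. Let $W(r)$ be a potential of
finite range with the symmetry of the lattice and $W(0)=0$. Two parallel walls
$d$ rows apart interact through $w(d)=\sum_kW(k,d-k)$. We assume
\begin{equation}
c_\ell:=w(\ell-1)-2w(\ell)+w(\ell+1)\ge0\quad(\ell\ge4),
\end{equation}
put $c_3=1$, and choose a period $p\ge3$ with $c_p>0$. For $p=3$ one may take
$W=0$. For larger $p$ an example is the truncated Coulomb law
$W(r)=f(|r_1|+|r_2|)$, $r\neq0$, with $f(d)=[1/(d+1)-1/(R+1)]_+$ and $R\ge p+2$.
Here $w(d)=(d+1)f(d)+2\sum_{j\ge1}f(d+2j)$ is a sum of convex functions, and
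$f(d+2)$ is strictly convex at $d=p$. Consider
\begin{gather}
K=H+\theta t^2\sum_{\{i,j\}}W(i-j)n_in_j-\mu N,\qquad
|\mu-\mu_0-\theta t^2\mu_p|\le\delta t^2,\label{K}\\
\mu_p=\tfrac12w(0)+\tfrac12pc_p
+\sum_{\ell\ne p}\ell\lfloor\ell/p\rfloor c_\ell .\nonumber
\end{gather}
The basic stripe pattern has holes where $k=i_1+i_2$ is a multiple of $p$, and
the spins $m_i=(-1)^{k+\lfloor k/p\rfloor}$ elsewhere. We set $m_i=0$ on the
holes. Translations, the rotation by $90^\circ$ and spin reversal turn it into
$4p$ patterns $(n^\alpha,m^\alpha)$. We call a density matrix \emph{symmetric}
if it is invariant under these operations and commutes with $N$. Averaging any
ground state gives a symmetric one.

\medskip\noindent\textbf{Theorem 2.}
\emph{Assume (\ref{small}) and (\ref{cond}). For every sufficiently small
$\theta>0$ there are $\delta_0$, $L_0$ and $C$ with the following property. If
$\delta\le\delta_0$ and $L$ is a multiple of $L_0$, every symmetric ground
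state of $K$ satisfies, for all sites $i$ and $j$,}
\begin{equation}
\Big|\langle n_in_j\rangle-\frac1{4p}\sum_\alpha n_i^\alpha n_j^\alpha\Big|
+\Big|\langle S_i^zS_j^z\rangle-\frac1{4p}\sum_\alpha m_i^\alpha m_j^\alpha\Big|
\le C\delta .
\label{LRO}
\end{equation}

Let $n(Q)$ and $S^z(Q)$ be Fourier components divided by $L^2$. Put
$Q_c^\pm=(2\pi/p)(1,\pm1)$ and $Q_s^\pm=\pi(1+1/p)(1,\pm1)$. Summing
(\ref{LRO}) gives $x=1/p+O(\delta)$, a N\'eel peak
$\langle|S^z(\pi,\pi)|^2\rangle=O(\delta)$, and
\begin{equation}
\sum_\pm\langle|n(Q_c^\pm)|^2\rangle=\frac1{p^2}+O(\delta),\qquad
\sum_\pm\langle|S^z(Q_s^\pm)|^2\rangle
=\frac{\cot^2(\pi/2p)}{p^2}+O(\delta).
\end{equation}
These observables are symmetric, so the same values hold in \emph{every} ground
state. The peaks are at the observed positions.

The proof begins with a Peierls condition for the diagonal terms. We use the
convexity argument for one-dimensional lattice gases~\cite{HPU} in local form.
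Let $N_\ell(i)$ count the holes on $\ell$ consecutive sites of a row, starting
at $i$. Put $\Phi_p(z)=\frac12(z-1)^2$ and, for $\ell\ne p$,
$\Phi_\ell(z)=\frac12(z-\lfloor\ell/p\rfloor)(z-\lfloor\ell/p\rfloor-1)$. These
functions are nonnegative on the integers, and $\Phi_\ell(N_\ell(i))$ vanishes
on the patterns. Define
\begin{equation}
\phi_i=\sum_{\ell\ge3}c_\ell\Phi_\ell(N_\ell(i))
+\frac{n_i}2\Big[\sum_rW(r)n_{i+r}-\sum_d\tilde w(d)n_{i+(d,0)}\Big],
\label{phi}
\end{equation}
where $\tilde w(0)=w(0)$ and $\tilde w(d)=\sum_\ell c_\ell(\ell-|d|)_+$ for
$d\ne0$. Note that $\tilde w(d)=w(d)$ for $|d|\ge3$. Counting the pairs of
holes in each window shows that
$\sum_i\phi_i=\sum_{\{i,j\}}W(i-j)n_in_j-\mu_pN+{\rm const}$.

Let $R_0\ge2p$ exceed the range of $\phi_i$. Suppose that all holes within
distance $3R_0$ of $i$ (in the maximum norm) are wall holes. Their chains then
continue straight and are at least three rows apart. They cannot cross, since a
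crossing produces adjacent holes or a hole with four occupied corners. The
holes within distance $R_0$ therefore fill parallel diagonals, and the second
term of (\ref{phi}) vanishes. In this case $\phi_i\ge0$, and equality requires
$N_p(i)=1$.

Let $\psi_i$ be $\theta\phi_i$ plus the mean of $\zeta_j$ over the box of
radius $3R_0$ around $i$. Set $\psi_i=0$ if that box and its surroundings are
not admissible. For small $\theta$, a single $\zeta_j\ge\zeta_0$ outweighs
$\theta\phi_i$. Thus $\psi_i$ is nonnegative, vanishes on the patterns, and has
a smallest positive value independent of $t$. Up to a constant and to
remainders of the kind in (\ref{dress}), $YKY^\dagger$ equals
$H_0+t^2\sum_i\psi_i$.

Now divide the lattice into square cells. Their side is a multiple of $2p$ and
of the period of $Y$, and is large compared with the range of all local terms.
Each oxygen mode is assigned to a cell periodically. The cells form a torus
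$\Lambda$ of side $L_c$, and we choose $L_0$ so that $L_c$ is a multiple of
$100$. Distances between cells are taken in the maximum norm, and cells sharing
a corner count as adjacent. Let $B_y$ be the $3\times3$ block centred at the
cell $y$. We call $y$ \emph{$\alpha$-correct} if $B_y$ contains no phonons and
agrees with the pattern $\alpha$, the hole spins being arbitrary. If there is
no such $\alpha$, we call $y$ \emph{incorrect}. Adjacent correct cells have the
same label $\alpha$.

Suppose that all terms of $H_0$ and all $\psi_i$ supported in a $5\times5$
block vanish. Away from its edge the holes then form diagonals of spacing $p$,
which separate N\'eel strips in antiphase. So the central cell is correct.
Share each term of $H_0+t^2\sum_i\psi_i$ equally among the blocks $B_y$
containing its support, and let $h_y\ge0$ be the total share of $B_y$. After
dropping a constant we have
\begin{gather}
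YKY^\dagger=\sum_yK_y,\qquad K_y=h_y+v_y,\qquad
\pm v_y\le\varepsilon(\kappa+h_y),\label{abs}\\
h_y=0\ \text{ if $y$ is correct},\qquad
\sum_{z\in B_y}h_z\ge9\kappa\ \text{ if $y$ is incorrect}.\label{Pei}
\end{gather}
Here $\kappa$ is a fixed multiple of $t^2$ and $\varepsilon=C\delta$. The
operators $K_y$ act on $B_y$, conserve $N$ and are translates of each other.
For a set $A$ of cells we write $K_A=\sum_{y\in A}K_y$, and likewise $h_A$.

Let $\rho$ be a symmetric ground state, transformed by $Y$, and let
$e_0|\Lambda|$ be its energy. From (\ref{abs}), with a pattern as trial state,
we find $|e_0|\le\varepsilon\kappa$ and
$\langle h_y\rangle\le3\varepsilon\kappa$. By (\ref{Pei}), a given $5\times5$
block lies in a single pattern with probability $1-O(\delta)$. This remains
true when $Y$ is undone. In that frame any pattern can be mapped to any other
by a symmetry that keeps $B_y$ inside the block. It follows that
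\begin{equation}
{\rm Prob}_\rho(y\text{ is $\alpha$-correct})=\frac1{4p}+O(\delta).
\label{equal}
\end{equation}
It remains to show that distant cells carry the same label.

To define contours, \emph{mark} each cell independently with probability
$q=200^{-2}$. The marks are an auxiliary classical variable, over which we also
average. A \emph{contour} is a connected component of the set of incorrect or
marked cells. Its \emph{size} is the side of the smallest square containing it.
Let $\Gamma_r$ be the union of the contours of size at least $r$, and put
\begin{equation}
u(r)=\frac{\langle h_{\Gamma_r}\rangle}{\kappa|\Lambda|},\qquad
M=\max_{1\le r\le L_c/4}r^4u(r).
\end{equation}
We shall show that $M\le M_0:=1/(50p)$ implies $M\le C\varepsilon$. A
continuity argument will then remove the assumption. So let $M\le M_0$.

By (\ref{Pei}), the sum of $h_y$ over a contour is at least $\kappa$ times the
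number of its incorrect cells. At most $22^k$ connected sets of $k$ cells
contain a given cell. Each of them is at least half marked with probability at
most $(2\sqrt q)^k$. Treating such contours separately gives
\begin{equation}
\langle|\Gamma_r|\rangle/|\Lambda|\le2u(r)+2\cdot4^{-r}\le Cr^{-4}
\qquad(1\le r\le L_c/4).
\label{count}
\end{equation}

The \emph{hull} of a contour of size less than $L_c/4$ consists of the contour
and the cells it encloses. Two hulls are either nested or not adjacent. We use
Kesten's lemma~\cite{KT}: the cells that touch a finite connected subset of
$\mathbb Z^2$, and can be joined to infinity by a nearest-neighbour path
avoiding it, form a connected set. The cells surrounding a hull are correct,
and so they carry a single label. For $r\le L_c/4$ we can thus label all cells
outside $\Gamma_r$. A cell lying in hulls of contours of size less than $r$
receives the label surrounding the largest of them, and any other cell keeps
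its own label. Adjacent cells outside $\Gamma_r$ get equal labels. A cell
adjacent to $\Gamma_r$ lies in none of these hulls and keeps its own label. We
denote the set $\Gamma_r$, together with the labels, by $\Xi_r$.

Consider for a moment the contours without marks. If all have size less than
$L_c/4$, the cells outside the hulls share one label and form the \emph{sea}.
An unmarked contour of size $d$ has $\sum h_y\ge\kappa d$, lies in $\Gamma_d$
for any marks, and has a hull of at most $d^2$ cells. Therefore
\begin{equation}
{\rm Prob}_\rho(y\text{ is not in a sea})\le\sum_{r=1}^{L_c/4}u(r)
+\frac{4|\Lambda|}{L_c}\,u(L_c/4)\le3M .
\label{sea}
\end{equation}
By (\ref{equal}), a sea of any given label $\alpha$ has probability at least
$1/(8p)$. Let $\rho_\alpha$ be the normalized projection of $\rho$ on this
event. It is translation invariant on $\Lambda$ and independent of the marks.

Next we need the energy cost of measuring a function $\Xi$ of the
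configuration. Let $\Pi_y\in\{0,1\}$ be another such function. Suppose that a
change inside $B_y$ can alter $\Xi$ only if $\Pi_y=1$ both before and after it.
Then, averaged over the outcomes,
\begin{equation}
\langle K_y\rangle_{\rm after}\le\langle K_y\rangle
+2\varepsilon\langle(\kappa+h_y)\Pi_y\rangle .
\label{meas}
\end{equation}
Indeed, the measurement replaces $v_y$ by an average $\bar v_y$ of its
conjugates under diagonal unitaries. This average obeys the same bound
(\ref{abs}), and $v_y-\bar v_y=\Pi_y(v_y-\bar v_y)\Pi_y$.

For $\Xi=\Xi_r$ and $15\le r\le L_c/4$, we may take $\Pi_y=1$ when a contour of
size at least $r/3$ comes within distance three of $y$. To see this, suppose
$\Pi_y=0$. A change in $B_y$ affects correctness only within distance two of
$y$. The contours that come within distance three afterwards have size less
than $2r/3+5\le r$, and all others are unchanged. Hence $\Gamma_r$ is
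unchanged. So are the labels, which can be read off next to $\Gamma_r$. If
$\Gamma_r$ is empty, they can be read off on a row at distance $L_c/2$ from
$y$, since hulls cannot cover a whole row.

The marks serve to bound the last term of (\ref{meas}). If $\Pi_y=1$, then
marking all $49$ cells within distance three of $y$ puts $y$ into
$\Gamma_{r/3}$. Since $h_y$ does not depend on the marks,
\begin{equation}
\sum_y\langle(\kappa+h_y)\Pi_y\rangle
\le q^{-49}\big\langle\kappa|\Gamma_{r/3}|+h_{\Gamma_{r/3}}\big\rangle
\le C\kappa|\Lambda|r^{-4}.
\label{cost}
\end{equation}
Removing the marks can only decrease $\Pi_y$, so (\ref{cost}) also bounds the
cost of measuring $\Xi_{L_c/4}$ without marks. This cost is at most
$C\varepsilon\kappa$. The states $\rho_\alpha$ are among the outcomes, and no
outcome has an energy below $e_0|\Lambda|$. Thus
\begin{equation}
\langle K_\Lambda\rangle_{\rho_\alpha}\le e_0|\Lambda|+C\varepsilon\kappa .
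\label{pure}
\end{equation}

The main step is a lower bound on the energy of a domain. Let $A$ be a set of
cells and $\partial A$ the cells of $A$ adjacent to its complement. Let
$\varphi$ be a state commuting with $N$ in which all cells of $\partial A$ are
$\alpha$-correct with certainty. We claim that
\begin{equation}
\langle K_A\rangle_\varphi\ge e_0|A|-C\varepsilon\kappa|\partial A| .
\label{dom}
\end{equation}
This is trivial if $A$ is empty or all of $\Lambda$. Otherwise we glue
$\varphi$ into $\rho_\alpha$. For a configuration of $\rho_\alpha$ with its own
marks, let $\Omega$ be the smallest set that contains all cells within distance
two of $A$ and whose outside neighbours are all $\alpha$-correct and unmarked.

We first bound the size of $\Omega$. If $\Gamma_{L_c/4}$ is empty, every
connected cluster of cells that are marked or not $\alpha$-correct lies in a
hull. A contour $\gamma$ of size $d$ has a hull of at most $d^2$ cells, and
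$d^4\le|\gamma|\sum_{r\le d}3r^2$. By translation invariance, the cluster
containing a given cell therefore has mean cardinality at most
\[
8p\Big[\sum_{r=1}^{L_c/4}3r^2\frac{\langle|\Gamma_r|\rangle}{|\Lambda|}
+|\Lambda|\,\frac{\langle|\Gamma_{L_c/4}|\rangle}{L_c/4}\Big]\le C ,
\]
where the averages refer to $\rho$ and we have used (\ref{count}). Hence
$\langle|\Omega\setminus A|\rangle_{\rho_\alpha}\le C|\partial A|$.

Now measure $\Omega$ in $\rho_\alpha$. Inequality (\ref{meas}) applies with
$\Pi_y=1$ when $y$ is within distance three of $\Omega$. Marking $49$ cells
then puts $y$ into $\Omega$. Together with (\ref{pure}) this gives
\begin{equation}
\langle K_{A^c}\rangle_{\rm after}\le e_0|A^c|+C\varepsilon\kappa
+2\varepsilon q^{-49}
\big\langle\kappa|\Omega\setminus A|+h_{\Omega\setminus A}
\big\rangle_{\rho_\alpha}.
\label{after}
\end{equation}
For each outcome form a product state. Use $\varphi$ on the cells within
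distance one of $A$, the measured state on those within distance one of
$\Omega^c$, and the pattern $\alpha$ on the remaining cells. These sets are
disjoint. All factors commute with the fermion parity, so the product is well
defined. In it every cell of $\Omega\setminus A$ is $\alpha$-correct and
contributes at most $\varepsilon\kappa$. In the measured state these cells had
contributed at least
$(1-\varepsilon)h_{\Omega\setminus A}-\varepsilon\kappa|\Omega\setminus A|$.
The variational principle gives
\[
e_0|\Lambda|\le\langle K_A\rangle_\varphi+\langle K_{A^c}\rangle_{\rm after}
+\big\langle2\varepsilon\kappa|\Omega\setminus A|
-(1-\varepsilon)h_{\Omega\setminus A}\big\rangle_{\rho_\alpha}.
\]
For small $\varepsilon$ the last term absorbs the $h_{\Omega\setminus A}$ in
(\ref{after}), and (\ref{dom}) follows.

We can now bound $u(r)$. Measure $\Xi_r$ in $\rho$, with $15\le r\le L_c/4$. By
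(\ref{meas}) and (\ref{cost}), the mean energy rises by at most
$C\varepsilon\kappa|\Lambda|r^{-4}$. In each outcome, (\ref{dom}) applies to
the set of cells with any given label. The boundaries of these sets have at
most $8|\Gamma_r|$ cells in total. Using (\ref{abs}) on $\Gamma_r$ and
$|e_0|\le\varepsilon\kappa$, we see that the outcome has energy at least
\[
e_0|\Lambda|+(1-\varepsilon)\langle h_{\Gamma_r}\rangle
-C\varepsilon\kappa|\Gamma_r| .
\]
Averaging and using (\ref{count}) gives $u(r)\le C\varepsilon r^{-4}$. For
$r<15$ we have $u(r)\le3\varepsilon$. Thus $M\le M_0$ implies
$M\le C\varepsilon\le M_0/2$, as announced.

To remove the assumption, fix $L$ and let $0<\lambda\le1$. Multiply $t$ and
$\delta$ by $\lambda$, $J_\perp$ by $\lambda^2$, and $J'$, $J''$ and the
detuning of $\mu$ in (\ref{K}) by $\lambda^3$. All hypotheses are preserved.
For each $\lambda$ the symmetric ground states form a convex set, on which $M$
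is continuous and avoids the interval $(M_0/2,M_0]$. So either all of them have
$M\le M_0/2$ or all have $M>M_0$. The Hamiltonian $YKY^\dagger$ is a bounded,
continuous perturbation of $H_0$, which has compact resolvent. Any sequence of
symmetric ground states with $\lambda_k\to\lambda>0$ therefore has a
subsequence converging, in the form norm of $H_0$, to a symmetric ground state
at $\lambda$. Consequently both alternatives define closed subsets of $(0,1]$.
The first holds for small $\lambda$, because $M\le3\varepsilon L_c^4$. Hence it
holds at $\lambda=1$, and $M\le C\delta$.

By (\ref{sea}), any two cells lie together in the sea with probability
$1-O(\delta)$. By (\ref{equal}), each label has probability
$1/(4p)+O(\delta)$. Undoing $Y$ changes the product of two local observables by
$O(t)$, whatever their distance. This proves (\ref{LRO}) and Theorem~2.

The isotropic exchange of Ref.~\cite{LF} can be retained if the easy axis comes
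from the single-ion term alone. Suppose that (\ref{cond}) holds in the limit
$D\to\infty$. For $F=1/\Delta$, Table~\ref{tab} shows that this is the case
when $2/3<U<1$. Add a repulsion $V_3t^2$, with any fixed $V_3>0$, between holes
two sites apart along an axis. It vanishes on straight walls at least three
rows apart. The gap of $H_0$ and all estimates leading to (\ref{dress}) are
uniform for $D\ge1$, so only the margin $\zeta_0$ needs attention. It is
uniform for rows 2 to 6 of the table. A hole in row 1 that is not a wall hole
has an extra hole two steps away, and hence a pair subject to $V_3$ in its
$5\times5$ box. Sharing the energy of each pair among the $15$ boxes that
contain it makes $\zeta_0$ uniform in this case too. Both theorems therefore
hold with constants independent of large $D$. By (\ref{small}) they cover
$J_\perp=J$ when $D\ge(\delta t)^{-2}$.

In summary, the one-band electron--phonon model has ground states with the
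stripe structure of the nickelates: diagonal lines, one hole per site of a
line, antiphase magnetic order, and an incommensurability that follows the
doping. The mechanism differs from the one expected in Ref.~\cite{LF}, where
the polarons order first and the spins follow. In our regime the breathing mode
keeps the holes apart, and the lines are selected by the spin dependence of the
hopping. A parallel hop frustrates three bonds in a N\'eel background. At an
antiphase wall it frustrates only one, at the price of one contact between
holes.

Finally, we state the limits of these results. They concern zero temperature,
weak hopping, weak exchange on bonds with a hole, and strong anisotropy. The
real compounds have $t>J$ and nearly isotropic spins, and we prove nothing
about that regime. Theorem~2 fixes the chemical potential and determines the
doping only up to $O(\delta)$. The proof also leaves open the state of the hole
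spins along the walls, which in experiment show one-dimensional
correlations~\cite{Bo}.

\begin{table}[h]
\caption{Environments of a hole in an admissible configuration. The signs give
the four neighbouring spins, in cyclic order, relative to the hole spin;
$D'=D+3$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccl}
row & signs & least $a_j$ & upper bound on $G_i$\\ \hline
1 & ${+}{+}{-}{-}$ & $1,1,1,1$ & $G_w=2F(U+2)+F(U+D')$\\
2 & ${+}{+}{+}{+}$ & $0,0,0,0$ & $4F(6)$\\
3 & ${-}{-}{-}{-}$ & $0,0,0,0$ & $2F(D')$\\
4 & ${+}{+}{+}{-}$ & $1,0,1,2$ & $2F(U+4)+F(4)+\frac12F(2U+D')$\\
5 & ${-}{-}{-}{+}$ & $1,0,1,2$ & $F(U+D')+\frac12F(D')+F(2U)$\\
6 & ${+}{-}{+}{-}$ & $2,2,2,2$ & $2F(2U+2)+F(2U+D')$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
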